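\documentclass{amsart}
\usepackage{amssymb}
\usepackage{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{problem}[theorem]{Problem}

\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\fM}{\mathfrak{M}}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\mre}{Re}

\begin{document}
\title[A coset theorem for contractive idempotent multipliers]{A coset theorem for contractive idempotent\\ multipliers on $H^p$ spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Brevig, Ortega-Cerd\`a, and Seip determined when the frequency set of a contractive idempotent Fourier multiplier on $H^p(\T^d)$ must be the restriction of a single coset in $\Z^d$. We show that for every $p\neq2$ and every $d$ it is the restriction of a union of boundedly many cosets. The extreme case is $p=4$, where the number of cosets needed equals the number of maximal intersecting families on $d$ points, up to a factor $2^{O(d^2)}$. Its binary logarithm is therefore asymptotic to $2^d/\sqrt{2\pi d}$. The growth is doubly exponential for every even integer $p\geq4$. The upper bound persists for multipliers of norm less than $1+\varepsilon_p$, and for these the growth is doubly exponential for all $1<p<\infty$, $p\neq2$.
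\end{abstract}
\maketitle

\section{Introduction}
The purpose of this paper is to find out how far a contractive idempotent Fourier multiplier on the Hardy space $H^p(\T^d)$ can be from one on $L^p(\T^d)$. For a non-empty subset $\Gamma$ of $\N_0^d$ and an analytic polynomial $f$, we set
\[P_\Gamma f(z):=\sum_{\alpha\in\Gamma}\widehat f(\alpha)z^\alpha,\]
and we let $\|P_\Gamma\|_p$ be the supremum of $\|P_\Gamma f\|_p/\|f\|_p$ over all such $f\neq0$. As in \cite{BOS}, we call $\Gamma$ a \emph{contractive projection set for} $H^p(\T^d)$ if $\|P_\Gamma\|_p=1$.

On $L^p(\T^d)$ with $1\leq p\leq\infty$ and $p\neq2$, the contractive idempotent multipliers correspond to the cosets of subgroups of $\Z^d$. This goes back to Rudin and And\^o (see \cite[Thm.~1.1]{BOS}). Brevig, Ortega-Cerd\`a, and Seip discovered that $H^p(\T^d)$ may have others. Their main theorem can be phrased as follows, where the dimension of a set is that of its affine span.

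\begin{theorem}[{\cite[Thm.~1.2]{BOS}}]\label{thm:BOS}
Let $1\leq p\leq\infty$, $p\neq2$, and $1\leq k\leq d$. All $k$-dimensional contractive projection sets for $H^p(\T^d)$ are restrictions of cosets to $\N_0^d$ in exactly these cases:
\begin{enumerate}
\item[(i)] $d\leq2$ or $k=1$;
\item[(ii)] $p\neq4$, and $d=3$ or $k=2$;
\item[(iii)] $p$ is not an even integer.
\end{enumerate}
\end{theorem}

Fu, Guo, and Li have since settled the range $0<p<1$, where only certain subgroups occur \cite{FGL2}, and have described all contractive projections on $H^p(\T)$ for $1\leq p<\infty$, $p\neq2$ \cite{FGL1}. Andersson \cite{Andersson} has extended the application to $H^p(\T^\infty)$ given in \cite{BOS}. In the cases missing from the list above, there is a test for contractivity (Lemma~\ref{lem:closed} below) and there are examples, but we know of no earlier result on the structure of the sets that pass the test. We will measure their complexity in the spirit of Cohen's idempotent theorem \cite{Cohen}.

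\begin{definition}
The \emph{coset number} $N(\Gamma)$ is the least $N$ such that
\[\Gamma=(\Lambda_1\cup\cdots\cup\Lambda_N)\cap\N_0^d\]
for cosets $\Lambda_1,\ldots,\Lambda_N$ in $\Z^d$, with $N(\Gamma)=\infty$ if there is no such $N$. We let $N_p(d)$ be the supremum of $N(\Gamma)$ over all contractive projection sets for $H^p(\T^d)$.
\end{definition}

Theorem~\ref{thm:BOS} tells us when $N_p(d)=1$. We will see that $N_p(d)$ is finite whenever $p\neq2$, and that its size is governed by two quantities from extremal set theory.

A family of subsets of $[d]:=\{1,\ldots,d\}$ is \emph{intersecting} if any two of its members, equal or not, have a common element. Let $M(d)$ be the number of maximal intersecting families. This sequence begins $1,2,4,12,81,2646,1422564$, and
\begin{equation}\label{eq:M}
\log_2M(d)\sim\frac{2^d}{\sqrt{2\pi d}},\qquad d\to\infty;
\end{equation}
see \cite{BMMV}. Next, say that $d$ linear orders on a finite set $X$ are \emph{$m$-suitable} if for every $x$ in $X$ and all $y_1,\ldots,y_m$ in $X\setminus\{x\}$, not necessarily distinct, one of the orders places $x$ above every $y_l$. Let $S_m(d)$ be the largest possible cardinality of $X$. Up to a shift in the index $m$, this notion is due to Dushnik \cite{Dushnik}. Ho\c{s}ten and Morris \cite{HM} proved that $S_2(d)=M(d)$.

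We can now state our main theorem. Throughout the paper, $C$ denotes an absolute constant whose value may vary.

\begin{theorem}\label{thm:main}
Let $d\geq1$. Then $N_p(d)\leq N_4(d)<\infty$ for $0<p\leq\infty$, $p\neq2$.
\begin{enumerate}
\item[(a)] We have
\[\frac{M(d)}{d}\leq N_4(d)\leq2^{Cd^2}M(d).\]
In particular, $\log_2N_4(d)\sim2^d/\sqrt{2\pi d}$ as $d\to\infty$.
\item[(b)] If $m\geq3$ is an integer, then
\[\frac{S_m(d)}{d}\leq N_{2m}(d)\leq m^{2d}\,2^{Cd^2}S_m(d)^d.\]
In particular, for fixed $m$ and all large $d$,
\[\frac{d}{m2^m}\leq\log_2\log_2N_{2m}(d)=\log_2\log_2S_m(d)+O(\log d)\leq\frac{5d}{2^m}.\]
\end{enumerate}
\end{theorem}

Thus one coset suffices for $H^4(\T^2)$, while more than $200\,000$ may be needed for $H^4(\T^7)$. We do not determine $N_4(d)$ exactly, but the factor $2^{Cd^2}$ is negligible in comparison with $M(d)$.

Our second theorem relaxes the assumption of contractivity. It shows that cases (i) and (ii) of Theorem~\ref{thm:BOS} are stable, as is the bound $N_4(d)$, whereas case (iii) is very far from being so.

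\begin{theorem}\label{thm:stable}
Fix $0<p\leq\infty$, $p\neq2$.
\begin{enumerate}
\item[(a)] There is $\varepsilon_p>0$, independent of $d$, such that $\|P_\Gamma\|_p<1+\varepsilon_p$ implies $N(\Gamma)\leq N_4(d)$. In cases \textup{(i)} and \textup{(ii)} of Theorem~\ref{thm:BOS}, with $k=\dim\Gamma$, it implies $N(\Gamma)=1$.
\item[(b)] If $1<p<\infty$ and $\varepsilon>0$, then there is $c>0$ such that for every large $d$ some subset $\Gamma$ of $\N_0^d$ satisfies $\|P_\Gamma\|_p<1+\varepsilon$ and $N(\Gamma)\geq2^{2^{cd}}$.
\end{enumerate}
\end{theorem}

Since a non-empty intersection of cosets is a coset, inclusion--exclusion turns part (a) into an extrapolation result.

\begin{corollary}
If $\|P_\Gamma\|_p<1+\varepsilon_p$ for a single $p\neq2$, then $P_\Gamma$ is the restriction of an idempotent multiplier whose norm on $L^q(\T^d)$ is at most $2^{N_4(d)}$ for every $1\leq q\leq\infty$.
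\end{corollary}

There are three further sections. Section~\ref{sec:closed} converts the analytic assumptions into an additive property of $\Gamma$. Section~\ref{sec:upper}, which is the main part of the paper, deduces the upper bounds from this property. In Section~\ref{sec:lower} we construct sets with large coset number and complete the proofs of the two theorems.

\section{Almost contractive projection sets for \texorpdfstring{$H^p(\T^d)$}{Hp(Td)}}\label{sec:closed}

Inequalities between vectors, and absolute values of vectors, are understood coordinatewise. We use subscripts for coordinates and superscripts to enumerate vectors.

\begin{definition}
Let $m\geq2$ be an integer. A subset $\Gamma$ of $\N_0^d$ is \emph{$m$-closed} if it contains every point of $\N_0^d$ of the form
\[\alpha^1+\cdots+\alpha^m-\beta^1-\cdots-\beta^{m-1},\qquad\alpha^l,\beta^l\in\Gamma.\]
\end{definition}

This is the condition $E_{m-1}(\Gamma)=\Gamma$ of \cite{BOS}. An $m$-closed set is $j$-closed for $2\leq j\leq m$. The test functions in the next proof are modelled on those in \cite{BOS}. We add an averaging step, which makes the conclusion uniform in $\Gamma$ and $d$.

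\begin{lemma}\label{lem:gap}
Let $m\geq2$ and $0<p\leq\infty$, with $p\neq2,4,\ldots,2(m-1)$. There is $\varepsilon>0$, depending only on $p$ and $m$, such that $\Gamma$ is $m$-closed whenever $\|P_\Gamma\|_p<1+\varepsilon$.
\end{lemma}

\begin{proof}
Set $n:=m-1$. For $0<t<1/(2n)$, consider the functions
\[F(w):=w_0+t\sum_{j=1}^{2n}w_j\qquad\text{and}\qquad\chi(w):=w_0w_1\cdots w_n\,\overline{w_{n+1}\cdots w_{2n}}\]
on $\T^{2n+1}$. We claim that for some $t$ and some real $c$,
\begin{equation}\label{eq:test}
\|F+c\chi\|_p<\|F\|_p.
\end{equation}
Suppose that $p<\infty$. With $G:=\overline{w_0}(w_1+\cdots+w_{2n})$, we have
\[|F|^{p-2}F=w_0(1+tG)^{p/2}(1+t\overline G)^{p/2-1}.\]
The binomial series then gives
\[\langle|F|^{p-2}F,\chi\rangle=(n!)^2\binom{p/2}{n}\binom{p/2-1}{n}t^{2n}+O(t^{2n+1}).\]
By the assumption on $p$, this real number is nonzero for small $t$. Multiplied by $p$, it is the derivative of $\|F+c\chi\|_p^p$ at $c=0$, and \eqref{eq:test} follows. For $p=\infty$, note that $|F|$ is maximal only where all the $w_j$ coincide, and that $F\overline\chi>0$ there. Since $|F+c\chi|^2=|F|^2+2c\mre(F\overline\chi)+c^2$, we get \eqref{eq:test} for small $c<0$.

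If $\Gamma$ is not $m$-closed, then there are $\gamma^0,\ldots,\gamma^{2n}$ in $\Gamma$ such that
\[\gamma^0+\cdots+\gamma^n-\gamma^{n+1}-\cdots-\gamma^{2n}\in\N_0^d\setminus\Gamma.\]
For $\zeta$ in $\T^{2n+1}$, the substitution $w_j=\zeta_jz^{\gamma^j}$ turns $F+c\chi$ into an analytic polynomial $f_\zeta$, and it turns $F$ into $P_\Gamma f_\zeta$. Taking the $L^p$ norm with respect to $\zeta$ in the inequality $\|P_\Gamma f_\zeta\|_p\leq\|P_\Gamma\|_p\|f_\zeta\|_p$, we obtain $\|P_\Gamma\|_p\geq\|F\|_p/\|F+c\chi\|_p=:1+\varepsilon$.
\end{proof}

\begin{lemma}[{\cite[Thm.~1.3]{BOS}}]\label{lem:closed}
Let $m\geq2$. A non-empty subset $\Gamma$ of $\N_0^d$ is a contractive projection set for $H^{2m}(\T^d)$ if and only if it is $m$-closed.
\end{lemma}

\begin{proof}
Necessity follows from Lemma~\ref{lem:gap}. If $\Gamma$ is $m$-closed, $f$ is an analytic polynomial, and $g=P_\Gamma f$, then a comparison of spectra shows that
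\begin{equation}\label{eq:orth}
\langle f-g,|g|^{2j-2}g\rangle=0,\qquad1\leq j\leq m.
\end{equation}
The case $j=m$ and H\"older's inequality give $\|g\|_{2m}\leq\|f\|_{2m}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:stable} (a)]
By the two lemmas, we may choose $\varepsilon_p$ so small that $\Gamma$ is a contractive projection set for $H^4(\T^d)$, and also for $H^6(\T^d)$ if $p\neq4$. Hence $N(\Gamma)\leq N_4(d)$, and the second assertion follows from Theorem~\ref{thm:BOS} with exponent $4$ or $6$.
\end{proof}

\section{Covering contractive projection sets by cosets}\label{sec:upper}

\subsection{Overview}
In this section $\Gamma$ is a non-empty $m$-closed subset of $\N_0^d$, with $m\geq2$. Let $\Lambda(A)$ denote the coset generated by $A$. We call a non-empty subset $A$ of $\Gamma$ a \emph{block} if $\Lambda(A)\cap\N_0^d\subseteq\Gamma$, so that $N(\Gamma)$ is the least number of blocks covering $\Gamma$. A \emph{move} is a sum of $m-1$ vectors from $\Gamma-\Gamma$. The set of moves is symmetric and contains $\Gamma-\Gamma$, and the closedness of $\Gamma$ means that
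\begin{equation}\label{eq:move}
\eta+v\in\Gamma\quad\text{whenever $\eta\in\Gamma$, $v$ is a move, and $\eta+v\geq0$.}
\end{equation}
The argument has four parts:
\begin{itemize}
\item Section~\ref{subsec:box}: the part of $\Gamma$ below a fixed multiple of one of its points is covered by few blocks;
\item Section~\ref{subsec:balanced}: the problem reduces to counting points that cannot be enlarged much by moves;
\item Section~\ref{subsec:general}: these points are counted in terms of $S_m(d)$;
\item Section~\ref{subsec:four}: a fixed point argument gives the sharp count for $m=2$.
\end{itemize}
We need two results from the geometry of numbers.

The first is the \emph{Steinitz lemma}, with the constant of Grinberg and Sevast'yanov \cite{GS}. If finitely many vectors in the unit ball of a real normed space of dimension at most $d$ sum to $0$, then they can be ordered so that all partial sums have norm at most $d$.

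The second is the \emph{flatness theorem}, with the bound of Kannan and Lov\'asz \cite{KL}. If a convex body in $\R^k$ is disjoint from $\Z^k$, then there is a nonzero $u$ in $\Z^k$ such that $x\mapsto u\cdot x$ maps the body onto an interval of length at most $Ck^2$.

\subsection{The part of \texorpdfstring{$\Gamma$}{Gamma} in a box}\label{subsec:box}
We say that a vector $v$ is \emph{short at} $\eta$ if $|v|\leq\eta/(2d)$.

\begin{lemma}\label{lem:short}
Let $\eta$ be in $\Gamma$, and let $v=v^1+\cdots+v^r$ with each $v^j$ in $\Gamma-\Gamma$. If $v,v^1,\ldots,v^r$ are short at $\eta$, then $v$ is in $\Gamma-\Gamma$.
\end{lemma}

\begin{proof}
We may assume that $\eta\neq0$. On the space of vectors that vanish where $\eta$ does, use the norm $2d\max_{\eta_i>0}|x_i|/\eta_i$. Order $v^1,\ldots,v^r,-v$ by the Steinitz lemma, and shift the order cyclically so that $-v$ comes last. Every partial sum $s$ now has norm at most $2d$, whence $\eta+s\geq0$. Repeated use of \eqref{eq:move} shows that $\eta+v$ is in $\Gamma$.
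\end{proof}

\begin{lemma}\label{lem:convex}
A finite non-empty subset $A$ of $\Gamma$ with $A=\conv(A)\cap\Lambda(A)$ is a union of at most $(Cd^2)^{\dim A}$ blocks.
\end{lemma}

\begin{proof}
We use induction on $k=\dim A$, the case $k=0$ being trivial. Set $\Delta:=\conv(A)$. We work in the affine span of $A$, where $\Lambda(A)$ is a copy of $\Z^k$. If $(\lambda+\Delta)/2$ is disjoint from $\Lambda(A)$ for some $\lambda$ in $\Lambda(A)$, then the flatness theorem shows that $A$ is covered by at most $Cd^2$ parallel hyperplanes of this span. The non-empty sections of $A$ satisfy the assumption of the lemma and have smaller dimension, so the induction hypothesis applies.

In the opposite case we claim that $A$ is a block. If not, choose $\lambda$ in $(\Lambda(A)\cap\N_0^d)\setminus\Gamma$ at minimal Euclidean distance from $\Delta$. This distance is positive because $\Delta\cap\Lambda(A)=A$. Pick $\mu$ in $\Lambda(A)\cap(\lambda+\Delta)/2$. Then $\alpha:=2\mu-\lambda$ lies in $\Delta\cap\Lambda(A)=A$. The point $\mu=(\lambda+\alpha)/2$ is in $\N_0^d$ and is closer to $\Delta$ than $\lambda$ is, so it belongs to $\Gamma$. But then so does $\lambda=2\mu-\alpha$, a contradiction.
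\end{proof}

\begin{lemma}\label{lem:box}
If $\eta$ is in $\Gamma$ and $R$ is a positive integer, then $\{\alpha\in\Gamma:\alpha\leq R\eta\}$ is a union of at most $(CRd^3)^d$ blocks.
\end{lemma}

\begin{proof}
Cover the box $0\leq x\leq R\eta$ by at most $(2dR)^d$ boxes $Q$ with side lengths $\eta_i/(2d)$. Suppose that $A:=\Gamma\cap Q$ contains a point $\alpha$, and let $\lambda$ be in $Q\cap\Lambda(A)$. Then $\lambda-\alpha$ is a sum of vectors from $A-A$, and all these vectors, including $\lambda-\alpha$, are short at $\eta$. By Lemma~\ref{lem:short} and \eqref{eq:move}, $\lambda$ is in $\Gamma$. Hence $A=Q\cap\Lambda(A)$, and Lemma~\ref{lem:convex} applies.
\end{proof}

\subsection{Balanced points}\label{subsec:balanced}
From now on, $\delta:=1/(4d\,8^d)$.

\begin{definition}
A point $\eta$ in $\Gamma$ is \emph{balanced} if every move $v$ with $v\geq-\delta\eta$ satisfies $v\leq\eta/(4d)$.
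\end{definition}

\begin{lemma}\label{lem:balanced}
If $\Gamma$ is finite, then for every $\alpha$ in $\Gamma$ there is a balanced point $\eta'$ with $\alpha\leq4\cdot8^d\eta'$.
\end{lemma}

\begin{proof}
Say that a pair $(\eta,V)$ has rank $j$ if $\eta$ is in $\Gamma$, $\eta\geq8^{-j}\alpha$, and $V$ consists of $j$ linearly independent moves $v$ with $|v|\leq8^j\delta\eta$. The pair $(\alpha,\emptyset)$ has rank $0$. Fix a pair of maximal rank $j\leq d$, and note that $\sum_{v\in V}|v|\leq\eta/4$. Let $W$ be the real span of $V$, and set $\Pi:=\{x\in\eta+W:x\geq0\}$.

We first show that for every $x$ in $\Pi$ there is a point $\eta'$ in $\Gamma\cap\Pi$ with
\begin{equation}\label{eq:half}
\eta'\geq\eta/4+x/2.
\end{equation}
Write $x=\eta+2\sum_{v\in V}t_vv$. If $0\leq s\leq1$ and the integers $n_v$ satisfy $|n_v-st_v|\leq1$, then
\[\eta+\sum_{v\in V}n_vv\geq\eta+\frac s2(x-\eta)-\frac\eta4\geq\frac\eta4+\frac{sx}2\geq0.\]
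Let $s$ run from $0$ to $1$, and let $n_v$ be $st_v$ rounded towards zero, updating one $n_v$ at a time. By \eqref{eq:move}, all the points visited are in $\Gamma$, and the last one satisfies \eqref{eq:half}.

Since $\Gamma$ is finite, \eqref{eq:half} implies that $\Pi$ is compact. Choose for each coordinate a point of $\Pi$ that maximizes it, let $x$ be the average of these $d$ points, and take $\eta'$ as in \eqref{eq:half}. Then $\alpha\leq4\cdot8^d\eta'$, and $y\leq dx\leq2d\eta'$ for all $y$ in $\Pi$.

Let $v$ be a move with $v\geq-\delta\eta'$. If $v$ is in $W$, then $\eta'+v/\delta$ is in $\Pi$, and hence $v\leq2d\delta\eta'\leq\eta'/(4d)$. Suppose that $v$ is not in $W$. Applying \eqref{eq:move} $1/(2\delta)$ times, we find that $\eta'':=\eta'+v/(2\delta)$ is in $\Gamma$ and that $\eta''\geq\eta'/2\geq\eta/8$. Moreover $|v|\leq2\delta\eta''$, as is seen by treating the positive and the negative coordinates of $v$ separately. Thus $(\eta'',V\cup\{v\})$ has rank $j+1$, which is impossible. We conclude that $\eta'$ is balanced.
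\end{proof}

We next sort the balanced points by order of magnitude. Set
\[K:=m/\delta,\qquad\rho:=1+1/K,\qquad q:=K^2+1,\]
so that $\rho^{q-1}\geq K$. The $i$th \emph{level} of $\alpha$ is $\lfloor\log_\rho\alpha_i\rfloor$, interpreted as $-\infty$ if $\alpha_i=0$. We write $\alpha\prec_i\beta$, $\alpha\preceq_i\beta$, and $\alpha\sim_i\beta$ if the $i$th level of $\alpha$ is respectively less than, at most, and equal to that of $\beta$. In the last case we say that the points \emph{tie} at $i$.

\begin{definition}
A finite set $X$ of balanced points is \emph{separated} if no two distinct points of $X$ tie at every coordinate and, for each $i$, the finite $i$th levels of the points of $X$ are congruent modulo $q$.
\end{definition}

For points $\alpha,\beta,\gamma$ in a separated set, we have
\begin{align}
\alpha\prec_i\beta\quad&\Longrightarrow\quad K\alpha_i<\beta_i,\label{eq:far}\\
\alpha\sim_i\beta\sim_i\gamma\quad&\Longrightarrow\quad|\beta_i-\gamma_i|\leq\alpha_i/K.\label{eq:near}
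\end{align}

\begin{lemma}\label{lem:reduction}
Suppose that every separated subset of every finite $m$-closed set in $\N_0^d$ has at most $n$ points. Then $N_{2m}(d)\leq m^{2d}\,2^{Cd^2}n$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:closed}, we have to bound $N(\Gamma)$ for an $m$-closed set $\Gamma$. Assume first that $\Gamma$ is finite. Keep one balanced point for each vector of levels that occurs among the balanced points. Sorting by residues, we split the points kept into at most $q^d$ separated sets. By Lemma~\ref{lem:balanced} and since $\rho\leq2$, we have found at most $q^dn$ points $\eta$ in $\Gamma$ such that every $\alpha$ in $\Gamma$ satisfies
\begin{equation}\label{eq:dom}
\alpha\leq8^{d+1}\eta
\end{equation}
for one of them. By Lemma~\ref{lem:box}, $\Gamma$ is covered by at most
\[N:=(C8^{d+1}d^3)^dq^dn\leq m^{2d}\,2^{Cd^2}n\]
blocks.

For infinite $\Gamma$ we use nonnegative differences, as in \cite[Lem.~3.3]{BOS}. Let $I$ be the set of coordinates that are unbounded on $\Gamma$. For $i$ in $I$, take a sequence in $\Gamma$ whose $i$th coordinates increase strictly, and pass to a subsequence that is nondecreasing in every coordinate. This gives $v\geq0$ in $\Gamma-\Gamma$ with $v_i>0$. Since $\Gamma+v\subseteq\Gamma$, the vector $v$ vanishes off $I$. Summing over $i$, we get $w\geq0$ with support exactly $I$ and $\Gamma+w\subseteq\Gamma$.

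Let $\Gamma'$ be the finite set obtained from $\Gamma$ by replacing the coordinates in $I$ by $0$. It is $m$-closed, because adding a large multiple of $w$ to one term makes any combination of points of $\Gamma$ nonnegative on $I$. Take the points that give \eqref{eq:dom} for $\Gamma'$, lift them to $\Gamma$, and add a large multiple of $w$. The resulting points give \eqref{eq:dom} for all $\alpha$ in any prescribed finite subset of $\Gamma$. Hence every finite subset of $\Gamma$ is covered by at most $N$ blocks. A non-empty set is a block if and only if all its finite non-empty subsets are blocks, so K\H{o}nig's lemma yields a partition of $\Gamma$ into at most $N$ blocks.
\end{proof}

\subsection{Separated sets for \texorpdfstring{$p=2m$}{p=2m}}\label{subsec:general}

\begin{lemma}\label{lem:general}
A separated set $X$ has at most $d!\,S_m(d)^d$ points.
\end{lemma}

\begin{proof}
We begin by establishing the following property.
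\begin{itemize}
\item[($*$)] If $\gamma$ is in $X$ and $\alpha^1,\ldots,\alpha^m$ are in $X\setminus\{\gamma\}$, then there is an $i$ such that $\alpha^l\preceq_i\gamma$ for all $l$ and $\alpha^l\prec_i\gamma$ for some $l$.
\end{itemize}
Suppose that this fails, and consider the move $v:=\sum_{l=2}^m(\alpha^l-\gamma)$. At each $i$, either all the $m+1$ points tie, or $\gamma\prec_i\alpha^1$, or $\gamma\prec_i\alpha^l$ for some $l\geq2$. In the first two cases $v_i\geq-\delta\alpha^1_i$, by \eqref{eq:near} and \eqref{eq:far}. In the third case $v_i\geq\alpha^l_i/2$. Since $\alpha^1$ is balanced, we get $v\leq\alpha^1/4$, so in the third case $\alpha^1_i\geq\alpha^l_i$. It follows that $\gamma\preceq_i\alpha^1$ for every $i$, and therefore $\alpha^1-\gamma\geq-\delta\gamma$. Since $\gamma$ is balanced, $\alpha^1\leq2\gamma$. By \eqref{eq:far}, the points $\alpha^1$ and $\gamma$ tie at every coordinate, a contradiction.

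We now show by induction on $d$ that $|X|\leq d!\prod_{j=1}^dS_m(j)$ for any finite set with $d$ total preorders that satisfy ($*$). For $d=0$, property ($*$) forces $|X|\leq1$. For $d\geq1$, let $X_0$ be a maximal subset in which no two distinct points tie at any coordinate. On $X_0$ the orders are linear and $m$-suitable, so $|X_0|\leq S_m(d)$. By maximality, $X$ is covered by the sets $\{\alpha\in X:\alpha\sim_i\gamma\}$ with $\gamma$ in $X_0$ and $i$ in $[d]$. Each of these satisfies ($*$) with the $i$th order omitted, which completes the induction. The lemma follows since $S_m(j)$ is nondecreasing in $j$.
\end{proof}

\subsection{Separated sets for \texorpdfstring{$p=4$}{p=4}}\label{subsec:four}
For $m=2$, the induction above gives only $|X|\leq M(d)^{2+o(1)}$. The loss comes from the ties, and we will remove it in two steps.

\begin{lemma}\label{lem:colour}
A separated set $X$ can be partitioned into at most $2^{Cd^2}$ sets $Y$ with the following property. For all $\alpha,\beta,\gamma$ in $Y$ with $\beta\neq\gamma$, there is an $i$ such that
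\begin{equation}\label{eq:triple}
\gamma_i>\beta_i,\qquad\alpha\preceq_i\gamma,\qquad\text{and $\alpha,\beta,\gamma$ do not all tie at $i$.}
\end{equation}
\end{lemma}

\begin{proof}
Fix $\gamma$ in $X$. For $\alpha$ in $X$, let $B_\alpha$ be the set of $\beta$ in $X$ for which no $i$ satisfies \eqref{eq:triple}. We claim that $|B_\alpha|\leq k^d$, where $k:=1/\delta$.

If $\beta$ is in $B_\alpha$, then $\beta-\gamma\geq-\delta\alpha$ by \eqref{eq:far} and \eqref{eq:near}. Since $\alpha$ is balanced, $|\beta-\gamma|\leq\alpha/(4d)$. All vectors in $B_\alpha-B_\alpha$ are therefore short at $\alpha$. Let $L$ be the group they generate. The subgroup $kL$ has index at most $k^d$ in $L$. If $|B_\alpha|>k^d$, we can thus find distinct $\beta,\beta'$ in $B_\alpha$ such that $v:=(\beta'-\beta)/k$ is in $L$. By Lemma~\ref{lem:short}, $v$ is a move. Since $v\geq-\delta\beta$ and $\beta$ is balanced, we get $\beta'\leq(1+k/4)\beta\leq K\beta$. By symmetry $\beta\leq K\beta'$, so \eqref{eq:far} shows that $\beta$ and $\beta'$ tie at every coordinate. This contradiction proves the claim.

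The set $B_\alpha$ depends on $\alpha$ only through whether each level of $\alpha$ is less than, equal to, or greater than that of $\gamma$. Hence $\bigcup_\alpha B_\alpha$ has at most $(3k)^d$ points. Draw an arrow from $\gamma$ to each of them other than $\gamma$, and do this for every $\gamma$. Every non-empty subgraph of the resulting graph has a vertex with at most $2(3k)^d$ neighbours, so the graph has a proper colouring with $2(3k)^d+1$ colours. The colour classes have the required property.
\end{proof}

When there are no ties, the next lemma holds with the bound $M(d)$, by the argument of Ho\c{s}ten and Morris recalled in Lemma~\ref{lem:S}: each point is identified by one maximal intersecting family. In general we will identify a point by a few such families that differ very little from each other. These are found by means of Brouwer's fixed point theorem.

\begin{lemma}\label{lem:brouwer}
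Each set $Y$ in Lemma~\ref{lem:colour} has at most $2^{4d^2}M(d)$ points.
\end{lemma}

\begin{proof}
The letter $\cM$ will denote a maximal intersecting family on $[d]$. Such a family is closed under taking supersets and contains exactly one set from each complementary pair $\{I,I^c\}$.

\subsubsection*{Step 1: Families attached to a point}
For $\gamma$ in $Y$ and $T\subseteq[d]$, let $Y_T(\gamma)$ be the set of points in $Y$ that tie with $\gamma$ at every coordinate in $T$. Let $\cF_T(\gamma)$ be the family of the sets
\[J_T(\gamma,\beta):=\{i\in T:\gamma_i>\beta_i\}\cup\{i\notin T:\beta\preceq_i\gamma\},\qquad\beta\in Y_T(\gamma)\setminus\{\gamma\}.\]
We record two facts.
\begin{itemize}
\item[(A)] If $T\subseteq T'$, then every member of $\cF_T(\gamma)$ meets every member of $\cF_{T'}(\gamma)$.
\item[(B)] If $T\neq[d]$, $\beta$ is in $Y_T(\gamma)$, and $\cF_T(\gamma)\cup\cF_T(\beta)\subseteq\cM$, then $\beta$ and $\gamma$ tie at some coordinate outside $T$.
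\end{itemize}
For (A), consider $J_T(\gamma,\alpha)$ and $J_{T'}(\gamma,\beta)$. The three points tie on $T$, so the coordinate $i$ from \eqref{eq:triple} is not in $T$, and it belongs to both sets. Fact (B) is trivial if $\beta=\gamma$. Otherwise $J_T(\gamma,\beta)$ and $J_T(\beta,\gamma)$ have a common element. It cannot be in $T$, so it is the required coordinate.

\subsubsection*{Step 2: Recovering a point from a few families}
For every $\cM$, every $T$, and every set $Z$ of the form $Y_T(\gamma)$, fix a point $r=r(\cM,T,Z)$ in $Z$. If possible, choose it so that $\cF_T(r)\subseteq\cM$.

Given $\gamma$ and a collection $\fM$ of maximal intersecting families, let $U(\gamma,\fM)$ be the smallest subset $U$ of $[d]$ such that
\begin{equation}\label{eq:rule}
\cM\in\fM,\quad T\subseteq U,\quad\gamma\sim_ir(\cM,T,Y_T(\gamma))\qquad\Longrightarrow\qquad i\in U.
\end{equation}
This set increases with $\fM$, and it is obtained from the empty set by using \eqref{eq:rule} to add one coordinate at a time. If $U(\gamma,\fM)=[d]$, then the list of the $d$ triples $(\cM,T,i)$ used in this process determines $\gamma$. Indeed, the levels of $\gamma$ at the coordinates already added determine $Y_T(\gamma)$, hence the point $r$, and hence the $i$th level of $\gamma$. Finally, a point of $Y$ is determined by its levels. It follows that at most $(|\fM|\,2^dd)^d$ points $\gamma$ satisfy $U(\gamma,\fM)=[d]$.

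By a \emph{cell} we mean the collection of all maximal intersecting families that agree with a given one outside a given list of $d$ complementary pairs, with repetitions allowed. There are at most $2^{d^2}M(d)$ cells, and each has at most $2^d$ members. It therefore suffices to prove that for every $\gamma$ in $Y$ there is a cell $\fM$ with $U(\gamma,\fM)=[d]$. We fix $\gamma$ for the rest of the proof.

\subsubsection*{Step 3: A convex model}
Let $\mathcal C$ be the set of non-empty chains of subsets of $[d]$. Each chain has at most $d+1$ members. For $c$ in $\mathcal C$, fact (A) allows us to choose a maximal intersecting family $\cM_c$ that contains $\cF_T(\gamma)$ for all $T$ in $c$.

Consider the vector space of real functions $u$ on the subsets of $[d]$ with $u(I^c)=-u(I)$. Those that are strictly increasing with respect to inclusion and exceed $1$ on $\cM_c$ form an open set. This set is non-empty, since it contains $u(I)=|I|-d/2\pm d$, with the plus sign exactly on $\cM_c$. Choose a function $u_c$ in it for each $c$. Form the matrix $(u_c(I))$, with one row for each $c$ and one column for each complementary pair. By a generic choice, we may assume that all its square submatrices are invertible.

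A convex combination of at most $d+1$ of the $u_c$ then vanishes on at most $d$ complementary pairs. By compactness, there is $0<\theta_0<1$ such that every such combination satisfies
\begin{equation}\label{eq:generic}
|u(I)|\leq\theta_0\quad\text{for at most $d$ complementary pairs $\{I,I^c\}$.}
\end{equation}
Let $\Omega$ be the convex hull of all the $u_c$.

\subsubsection*{Step 4: A continuous self-map of $\Omega$}
Let $u$ be in $\Omega$ and $0<\theta<\theta_0$. The family $\{I:u(I)>\theta\}$ is intersecting, because $u(I)\leq u(J^c)=-u(J)$ when $I$ and $J$ are disjoint. Let $\fM(u,\theta)$ be the non-empty collection of maximal intersecting families that contain it. This collection increases with $\theta$, so for fixed $u$ the sets $U(\gamma,\fM(u,\theta))$ form a chain. Set
\[w_T(u):=\frac1{\theta_0}\,\big|\{\theta\in(0,\theta_0):U(\gamma,\fM(u,\theta))=T\}\big|,\]
where the bars denote Lebesgue measure. These weights sum to $1$ and are supported on a chain, so one of them is at least $1/(d+1)$. For $0<s<1/(d+1)$, the set $c(u,s):=\{T:w_T(u)>s\}$ is therefore in $\mathcal C$, and we may define $\Phi\colon\Omega\to\Omega$ by
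\[\Phi(u):=(d+1)\int_0^{1/(d+1)}u_{c(u,s)}\,ds.\]
If each value of $u$ is changed by at most $\epsilon$, then $\{I:u(I)>\theta\}$ changes only for a set of $\theta$ of measure at most $2^d\epsilon$. Hence the $w_T$ are continuous. The same reasoning, applied to $c(u,s)$, shows that $\Phi$ is continuous.

\subsubsection*{Final part}
By Brouwer's theorem, there is $u$ in $\Omega$ with $\Phi(u)=u$. The chains $c(u,s)$ are nested, so there are at most $d+1$ of them, and $u$ satisfies \eqref{eq:generic}. Choose $T$ with $w_T(u)\geq1/(d+1)$. Then $T$ belongs to every $c(u,s)$, whence $u>1$ on $\cF_T(\gamma)$.

Pick $\theta$ such that $U(\gamma,\fM(u,\theta))=T$, and pick $\cM$ in $\fM(u,\theta)$. Since $\theta<1$, we have $\cF_T(\gamma)\subseteq\cM$. By its choice, the point $r=r(\cM,T,Y_T(\gamma))$ also satisfies $\cF_T(r)\subseteq\cM$. If $T\neq[d]$, then $r$ and $\gamma$ tie at a coordinate outside $T$ by (B), in conflict with \eqref{eq:rule}. Hence $U(\gamma,\fM(u,\theta))=[d]$. All members of $\fM(u,\theta)$ agree on the pairs where $|u|>\theta_0$. By \eqref{eq:generic}, $\fM(u,\theta)$ is therefore contained in a cell, and this cell has the property required in Step 2.
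\end{proof}

\section{Suitable orders and sets with large coset number}\label{sec:lower}

\subsection{Examples}
The estimates in the next lemma are not new, and we include the short proofs for completeness. Part (a) is the theorem of Ho\c{s}ten and Morris \cite{HM}. The lexicographic construction is due to Hajnal and Spencer \cite{Spencer}; see also Kierstead \cite{Kierstead} for the dependence on $m$.

\begin{lemma}\label{lem:S}
\textup{(a)} We have $S_2(d)=M(d)$.

\textup{(b)} For fixed $m\geq2$ and $d\to\infty$,
\[\frac{d\log_2e}{m2^m}-O(1)\leq\log_2\log_2S_m(d)\leq\frac{4d}{2^m}+O(1).\]
\end{lemma}

\begin{proof}
Given $d$ linear orders on $X$ that are $m$-suitable, let $I(x,y)\subseteq[d]$ be the set of orders that place $x$ above $y$. For fixed $x$, the sets $I(x,y)$ with $y\neq x$ form an intersecting family, which we extend to a maximal one. Different points get different families, because $I(y,x)=I(x,y)^c$. Thus $S_m(d)\leq M(d)\leq2^{2^d}$.

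Let $m\geq3$ and $d\geq2$. Averaging over pairs, we find a point $y$ such that $|I(x,y)|\leq d/2$ for at least $(|X|-1)/2$ points $x\neq y$. At least $(|X|-1)/2^{d+1}$ of these share the same set $I=I(x,y)$, and on them the orders in $I$ are $(m-1)$-suitable. Hence $S_m(d)\leq2^{d+2}S_{m-1}(\lfloor d/2\rfloor)$. Iterating $m-2$ times, we get the upper bound in (b).

For the lower bounds, take subsets $I_1,\ldots,I_L$ of $[d]$. Let $X$ be a set of sequences $x=(x_1,\ldots,x_L)$, where each $x_l$ is either $I_l$ or $I_l^c$. In the $i$th order, place $x$ above $y$ if $i\in x_l$ for the first $l$ with $x_l\neq y_l$. These are lexicographic orders, and they are $m$-suitable provided that, for each $x$ in $X$, any $m$ of the sets $x_l$ have a common element.

To get (a), let the $I_l$ represent all complementary pairs, and let $X$ correspond to the maximal intersecting families. To get (b), let $L:=\lfloor e^{d/(m2^m)}/3\rfloor$, choose the $I_l$ independently and uniformly at random, and let $X$ consist of all $2^L$ sequences. The probability that the condition fails is at most $(2L)^m(1-2^{-m})^d<1$.
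\end{proof}

\begin{example}\label{ex:free}
Fix $m\geq2$, and let $X$ be a set of $S_m(d)$ elements with $d$ linear orders that are $m$-suitable. Let $r_i(x)\geq1$ be the position of $x$ in the $i$th order, counted from below, and fix an integer $B>\max(6m,2^{|X|})$. For each $x$, choose $\gamma(x)$ in $\N_0^d$ with
\[B^{r_i(x)}\leq\gamma_i(x)\leq2B^{r_i(x)},\qquad1\leq i\leq d.\]
A hyperplane contains at most a proportion $1/B$ of the integer points in such a box. Choosing the points one at a time, we may therefore arrange that any $d+1$ or fewer of them are affinely independent. Let $\Gamma_{m,d}$ be the set of these points.

Consider a combination $\alpha^1+\cdots+\alpha^m-\beta^1-\cdots-\beta^{m-1}$ of points of $\Gamma_{m,d}$, and cancel equal terms of opposite sign. If no negative term remains, the result is in $\Gamma_{m,d}$. If a term $-\gamma(x)$ remains, take an order $i$ in which $x$ is above all the remaining positive terms. The $i$th coordinate of the combination is then at most $2mB^{r_i(x)-1}-B^{r_i(x)}<0$. Hence $\Gamma_{m,d}$ is $m$-closed.

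A coset containing $d+1$ points of $\Gamma_{m,d}$ is a coset of a subgroup of finite index, so it meets $\N_0^d$ in an infinite set. We conclude that
\begin{equation}\label{eq:lower}
N(\Gamma_{m,d})\geq S_m(d)/d.
\end{equation}
\end{example}

\subsection{Proof of Theorem~\ref{thm:main} and Theorem~\ref{thm:stable} (b)}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The inequality $N_p(d)\leq N_4(d)$ follows from Theorem~\ref{thm:stable} (a). The lower bounds follow from Lemma~\ref{lem:closed}, \eqref{eq:lower}, and Lemma~\ref{lem:S} (a). For the upper bound in (a), Lemmas~\ref{lem:colour} and~\ref{lem:brouwer} allow us to take $n=2^{Cd^2}M(d)$ in Lemma~\ref{lem:reduction} with $m=2$. For that in (b), Lemma~\ref{lem:general} allows us to take $n=d!\,S_m(d)^d$. The asymptotic statements now follow from \eqref{eq:M} and Lemma~\ref{lem:S} (b).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:stable} (b)]
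By \eqref{eq:lower} and Lemma~\ref{lem:S} (b), it suffices to find $m$, depending only on $p$ and $\varepsilon$, such that $\|P_\Gamma\|_p<1+\varepsilon$ for $\Gamma=\Gamma_{m,d}$ and every $d$.

Let $f$ be an analytic polynomial such that $g:=P_\Gamma f$ has $\|g\|_p=1$. As a function of $z_1$, the polynomial $g$ is lacunary with ratio at least $3$, and the moduli of its coefficients do not depend on the other variables. For such polynomials the $L^p$ and $L^2$ norms are comparable, and $\exp(a_0|g|^2/\|g\|_2^2)$ has uniformly bounded integral for an absolute constant $a_0>0$ (see \cite[Ch.~V, Sec.~8]{Zygmund}). There are therefore $a,A>0$, depending only on $p$, such that
\begin{equation}\label{eq:gauss}
\big\|e^{a|g|^2}\big\|_1\leq A.
\end{equation}

Let $p'$ be the conjugate exponent and $b:=a/p'$. The functions $t^je^{-bt^2}$, $j\geq0$, span a dense subspace of $C_0(\R)$. Indeed, if a finite measure $\mu$ annihilates them, then the Fourier transform of $e^{-bt^2}d\mu(t)$ is entire and vanishes to infinite order at $0$. We approximate $|t|^{p-2}t\,e^{-bt^2}$ in this way and take odd parts. For any $0<\tau<1$, this gives an odd polynomial $Q$ with
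\[|Q(t)-t^{p-1}|\leq\tau A^{-1/p'}e^{bt^2},\qquad t\geq0.\]
The polynomial $Q$ depends only on $p$ and $\tau$, and we choose $m\geq2$ with $\deg Q\leq2m-1$.

Set $h:=Q(|g|)\,g/|g|$. This is a linear combination of the functions $|g|^{2j-2}g$ with $1\leq j\leq m$, so $\langle f,h\rangle=\langle g,h\rangle$ by \eqref{eq:orth}. By \eqref{eq:gauss}, $\|h-|g|^{p-2}g\|_{p'}\leq\tau$. Consequently,
\[1-\tau\leq|\langle g,h\rangle|=|\langle f,h\rangle|\leq(1+\tau)\|f\|_p.\]
Thus $\|P_\Gamma\|_p\leq(1+\tau)/(1-\tau)$, which is less than $1+\varepsilon$ for small $\tau$.
\end{proof}

We have not found the precise growth rate of $\log\log N_{2m}(d)$ for $m\geq3$. By Theorem~\ref{thm:main} (b), this is equivalent to the corresponding question about suitable orders. The last proof leaves a question of a more analytic nature.

\begin{problem}
Does Theorem~\ref{thm:stable} (b) hold for $p=1$ and for $p=\infty$?
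\end{problem}

\end{document}
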